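\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Pic}{\mathrm{Pic}^0}
\newcommand{\Alb}{\mathrm{Alb}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathbf M}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tY}{\widetilde Y}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{step}[theorem]{Step}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
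\numberwithin{equation}{section}

\begin{document}

\title[Homotopy invariance of standard support loci]{Standard canonical support loci: structure and homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the standard components of the cohomological support loci of the canonical bundle of a compact K\"ahler manifold, correcting and sharpening a theorem of Pareschi, and we prove that they depend only on the homotopy type of the manifold. As an application we extend the Siu--Beauville theorem to irregular fibrations over bases of general type of any dimension. We also show that, in maximal Albanese dimension, the Kodaira dimension and the vanishing of $\chi(K_X)$ are homotopy invariants.
\end{abstract}

\maketitle
\setlength{\parskip}{.07in}

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $n$. We study the loci
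\[
V^i(K_X)=\{\eta\in\Pic X\mid h^i(K_X\otimes P_\eta)>0\},
\]
where $P_\eta$ is the line bundle parametrized by $\eta$. A complex subtorus $T\subset\Pic X$ is dual to a quotient $B_T$ of $\Alb X$, so it defines a map $f_T:X\to B_T$. We put $m(T)=\dim f_T(X)$. Two facts are basic:

\noindent(a) \emph{the irreducible components of $V^i(K_X)$ are cosets $W=\eta+T$, with $T$ a complex subtorus and $\eta$ a torsion point} (\cite{gl}, \cite{simpson}, \cite{wang});

\noindent(b) \emph{each of them satisfies $i\le n-m(T)$} (\cite{gl}).

\noindent Following Pareschi \cite{pareschi}, we call the pair $(W,i)$ \emph{standard} when $i=n-m(T)$. The union of these $W$ is the \emph{standard part} of $V^i(K_X)$.

Standard pairs come from \emph{irregular fibrations}. These are the surjective morphisms $g:X\to Y$ with connected fibers such that $Y$ is normal and a K\"ahler desingularization $\tY$ has maximal Albanese dimension. We consider them up to bimeromorphic equivalence of the base, and we allow $\dim Y=0$ and $\dim Y=n$. The line bundles which are trivial on a general fiber form a subgroup $\Pic(g)\subset \Pic X$, with identity component $T_g\cong\Pic\tY$. Let $\Gamma_g$ be its finite group of components, and put
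\[
N_g=\{W\in\Gamma_g\mid W\not\subset V^{n-\dim Y}(K_X)\}.
\]

The main theorem of \cite{pareschi} (Theorem A, restated there as Corollary B) asserts that $N_g$ is empty if $\chi(K_{\tY})>0$, that it is a subgroup if $\chi(K_{\tY})=0$, and that this subgroup is zero if the Albanese map of $\tY$ is surjective. When $Y$ is a curve this is a theorem of Beauville \cite{beauville}. However, all three assertions fail already for $\dim Y=2$ (Example \ref{counter}). Our first result is a description which holds in all cases.

Let $\cC(X)$ be the set of the components of all the groups $\Pic(g)$. For $W\in\Gamma_g$ let $d(W)$ be the degree of the Albanese map of $\tY$ onto its image, and let $c(W)=q(\tY)-\dim Y$. We order $\cC(X)$ by
\[
W'\preceq W\quad\Longleftrightarrow\quad W'\subset W\ \hbox{ and }\ c(W')=c(W).
\]
We call a subset of a finite abelian group \emph{complete} if, along with an element $x$, it contains all the generators of $\langle x\rangle$.

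\begin{theoremalpha}\label{A}
There is a unique function $\rho:\cC(X)\to\ZZ$ with finite support such that
\begin{equation}\label{formula}
d(W)=\sum_{W'\preceq W}\rho(W')\qquad\hbox{for all }W\in\cC(X).
\end{equation}
It is non-negative, and it has the following properties.

\noindent(a) The standard pairs are exactly the pairs $(W,\,n-\dim Y)$, where $g:X\to Y$ is an irregular fibration, $W\in\Gamma_g$ and $\rho(W)>0$.

\noindent(b) $N_g=\{W\in\Gamma_g\mid\rho(W)=0\}$, and this is a complete subset of $\Gamma_g$.

\noindent(c) The locus $V^0(K_{\tY})\subset T_g$ is the union of the $W\preceq T_g$ with $\rho(W)>0$.
\end{theoremalpha}

Thus the completeness of the standard part, which was deduced in \cite{pareschi} from the subgroup property, is true. It is the only general constraint on $N_g$.

\begin{theoremalpha}\label{B}
Let $N$ be any complete subset of a finite abelian group $\Gamma$. There are a projective manifold $X$ and an irregular fibration $g:X\to Y$ with $(\Gamma_g,N_g)\cong(\Gamma,N)$. One can arrange that the Albanese maps of $X$ and $\tY$ are surjective and generically finite.
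\end{theoremalpha}

We come to the main result. As a real Lie group, $\Pic X$ is the group of unitary characters of $H_1(X,\ZZ)/\mathrm{torsion}$. Hence a homotopy equivalence $h:X'\to X$ induces an isomorphism $h^*:\Pic X\to\Pic X'$, which in general is not holomorphic.

\begin{theoremalpha}\label{C}
Let $h:X'\to X$ be a homotopy equivalence of compact K\"ahler manifolds. Then $(W,i)\mapsto(h^*W,i)$ is a bijection from the standard pairs of $X$ to those of $X'$. In particular, for every $i$, $h^*$ maps the standard part of $V^i(K_X)$ onto the standard part of $V^i(K_{X'})$.
\end{theoremalpha}

Neither completeness nor Theorem \ref{C} extends to the components with $i=n-m(T)-1$, and the homotopy type cannot be replaced by the fundamental group (Remark \ref{limits}).

Fibrations onto curves of genus at least $2$ are topological invariants, by Siu and Beauville (\cite{siu}, appendix to \cite{catanese}). Catanese \cite{catanese} proved the same for the existence of irregular fibrations whose base has non-surjective Albanese map. Question (b) in the introduction of \cite{pareschi} asks for the topological invariance of irregular fibrations and of their number, at least when $\chi(K_{\tY})>0$. We prove it for the larger class of bases of general type.

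\begin{corollaryalpha}\label{D}
A homotopy equivalence $h:X'\to X$ of compact K\"ahler manifolds induces a bijection between the finite sets of irregular fibrations of $X$ and of $X'$ with base of general type. It preserves $\dim Y$, $q(\tY)$, $\Pic(g)$, $N_g$ and, up to sign, the integral class of the general fiber. It restricts to a bijection between the fibrations with $\chi(K_{\tY})>0$.
\end{corollaryalpha}

\begin{corollaryalpha}\label{E}
Let $h:X'\to X$ be as above, with $X$ of maximal Albanese dimension. Then $h^*V^0(K_X)=V^0(K_{X'})$ and $\kappa(X)=\kappa(X')$. Moreover $\chi(K_X)=0$ if and only if $\chi(K_{X'})=0$.
\end{corollaryalpha}

For projective manifolds of maximal Albanese dimension, Chen and Hacon \cite{chen-hacon} proved that $\kappa$ is invariant under deformations. Analogues of these corollaries for derived equivalences are in \cite{caucci-pareschi} and \cite{caucci-lombardi}.

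The difficulty in passing from Theorem \ref{A} to Theorem \ref{C} is that both $\Pic(g)$ and $d$ are defined through Stein factorizations. So one has to recognize topologically a \emph{connected component} of a fiber. This is done by the following result.

\begin{theoremalpha}\label{F}
Let $f:X\to B$ and $f':X'\to B'$ be morphisms from compact K\"ahler manifolds to complex tori, and let $F$, $F'$ be connected components of general non-empty fibers. Let $h:X'\to X$ be a homotopy equivalence such that $f'_*=(f\circ h)_*$ under some isomorphism $\pi_1(B')\cong\pi_1(B)$. Then $f(X)$ and $f'(X')$ have the same dimension $m$, and
\[
h^*[F]=\pm[F']\qquad\hbox{in }H^{2m}(X',\ZZ).
\]
\end{theoremalpha}

The proof of Theorem \ref{A} counts ranks in the Chen--Jiang decomposition. This idea is due to Chen and Jiang \cite{chen-jiang} and is also the method of \cite{pareschi}. The contributions of different subtori overlap, and (\ref{formula}) accounts for the overlaps. For Theorem \ref{F} we show that $[F]$ generates a step of the perverse Leray filtration with \emph{integer} coefficients, and that this filtration is a homotopy invariant. The model here is Schnell's description of the perverse t-structure on an abelian variety, with complex coefficients, in terms of support loci \cite{schnell}.

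Sections 2--4 contain background material, with proofs where we need more than the published statements. Theorems \ref{A}, \ref{B} and \ref{F} are proved in \S5, \S6 and \S7. Theorem \ref{C} and its corollaries are proved in \S8.

\section{Background material: subtori and irregular fibrations}

Subtori are complex unless otherwise stated. For a subtorus $T\subset\Pic X$ we identify $\Pic B_T$ with $T$, and we use the following notation:
\begin{itemize}
\item[-] $F_T$ is a connected component of a general fiber of $X\to f_T(X)$, and $d(T)$ is the number of such components;
\item[-] $G_T$ is the kernel of $\Pic X\to\Pic F_T$, and $T^+\supset T$ is its identity component;
\item[-] $c(T)=\dim T-m(T)$ is the codimension of $f_T(X)$ in $B_T$.
\end{itemize}
The manifolds $F_T$ form a connected smooth family, so $G_T$ and the class $[F_T]$ do not depend on the choice of $F_T$. The map $f_{T^+}$ contracts $F_T$. Hence $F_{T^+}=F_T$ and $m(T^+)=m(T)$. We call $T$ \emph{saturated} if $T=T^+$.

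Saturated subtori correspond bijectively to irregular fibrations. Indeed, the Stein factorization of $f_T$ gives an irregular fibration $g$ with $\Pic(g)=G_T$. Conversely, given $g:X\to Y$, the torus $\Pic\tY$ embeds in $T_g$. The map $f_{T_g}$ contracts the general fiber of $g$, so it factors through $\Alb\tY$. Thus $T_g=\Pic\tY$, and the Stein factorization of $f_{T_g}$ gives back $g$. Therefore $\cC(X)$ is the set of cosets $W=\eta+T$ with $T$ saturated and $\eta\in G_T$. We can take $\eta$ to be torsion, and we have $d(W)=d(T)$ and $c(W)=c(T)$.

Let $S\subset T$ be subtori and $\pi:B_T\to B_S$ the dual quotient. Then $f_T(X)$ is contained in the irreducible variety $\pi^{-1}f_S(X)$. Hence $c(S)\le c(T)$, and
\begin{equation}\label{equality}
c(S)=c(T)\quad\Longleftrightarrow\quad f_T(X)=\pi^{-1}f_S(X).
\end{equation}

\begin{lemma}\label{saturated}
If $T$ is saturated, $S\subset T$ and $c(S)=c(T)$, then $S$ is saturated.
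\end{lemma}
\begin{proof}
We can assume $F_T\subset F_S$. Then $G_S\subset G_T$, so $S\subset S^+\subset T$ and $c(S^+)=c(S)$. Since $m(S^+)=m(S)$, the two subtori have the same dimension.
\end{proof}

\section{Background material: Chen--Jiang decompositions}

A coherent sheaf $\F$ on a complex torus is \emph{M-regular} if $\mathrm{codim}\,V^j(\F)>j$ for all $j>0$. Let $\F\ne0$ be M-regular on an abelian variety. Then $\chi(\F)>0$, and $h^0(\F\otimes P_\beta)>0$ for all $\beta$. Moreover $\F$ is \emph{continuously globally generated}: for every non-empty Zariski open subset $U$ of the dual variety, $\F$ is a quotient of a finite direct sum of line bundles $P_\beta^{-1}$ with $\beta\in U$ (\cite{pp}, Prop.~2.13). Finally $\F$ is ample (\cite{debarre}, Cor.~3.2).

\begin{theorem}\label{known}
Let $f:X\to B$ be a morphism to a complex torus and let $\eta\in\Pic X$ be a torsion point.

\noindent(a) \emph{(\cite{kollar}, \cite{saito}, \cite{takegoshi})} The complex $Rf_*(K_X\otimes P_\eta)$ is the direct sum of its shifted cohomology sheaves. These are torsion-free on $f(X)$, so they vanish in degrees greater than $n-\dim f(X)$.

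\noindent(b) \emph{(\cite{chen-jiang}; \cite{pps}, Thm.~A)} For each $j$ there is a finite decomposition
\[
R^jf_*(K_X\otimes P_\eta)=\bigoplus_k\pi_k^*\F_k\otimes P_{\alpha_k}^{-1}.
\]
Here $\pi_k:B\to B_k$ is a quotient with connected fibers, $\F_k$ is a non-zero M-regular sheaf with projective support, and $\alpha_k\in\Pic B$ is torsion. In particular a general twist of $R^jf_*(K_X\otimes P_\eta)$ by $\Pic B$ has no higher cohomology.
\end{theorem}

The case $\eta\neq0$ follows from the case $\eta=0$ on a cyclic \'etale cover, by taking direct summands (for (b) one uses the Krull--Schmidt theorem).

For a subtorus $T$ and a torsion point $\eta$ we put
\[
\cR_T(\eta)=R^{\,n-m(T)}f_{T*}(K_X\otimes P_\eta).
\]
By Serre duality on the general fiber, this sheaf has rank $d(T)$ on $f_T(X)$ if $\eta\in G_T$, and it is zero otherwise. By Theorem \ref{known},
\begin{equation}\label{generic}
h^{n-m(T)}(K_X\otimes P_{\eta+\beta})=\chi(\cR_T(\eta))\qquad\hbox{for general }\beta\in T.
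\end{equation}

The quotient $\pi:B_{T^+}\to B_T$ is generically finite on $f_{T^+}(X)$. So for $a>0$ the sheaves $R^a\pi_*R^jf_{T^+*}(K_X\otimes P_\eta)$ are torsion on $f_T(X)$. By Theorem \ref{known}(a) they are summands of torsion-free sheaves, hence they vanish. It follows that
\begin{equation}\label{plus}
\chi(\cR_{T^+}(\eta))=\chi(\cR_T(\eta)).
\end{equation}
For a fibration between compact K\"ahler manifolds, the top direct image of the canonical bundle is the canonical bundle of the base (\cite{kollar}, I, Prop.~7.6; \cite{takegoshi}). So the same argument, applied to a smooth model of an irregular fibration $g$, gives
\begin{equation}\label{base}
\cR_{T_g}(0)=alb_{\tY*}K_{\tY}.
\end{equation}

Now fix a decomposition
\begin{equation}\label{CJ}
\cR_T(\eta)=\bigoplus_k\pi_k^*\F_k\otimes P_{\alpha_k}^{-1}
\end{equation}
as in Theorem \ref{known}(b). Let $S_k\subset T$ be the subtorus dual to $\pi_k$. To the $k$-th summand we attach its \emph{rank} $r_k>0$ on $f_T(X)$ and its \emph{coset} $W_k=\eta+\alpha_k+S_k$. By torsion-freeness each summand has support $f_T(X)$. So $\F_k$ has support $f_{S_k}(X)$, and $c(S_k)=c(T)$ by (\ref{equality}). This support is projective and generates $B_{S_k}$, which is therefore an abelian variety. By the projection formula,
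\begin{equation}\label{chi}
\eta+V^0(\cR_T(\eta))=\bigcup_kW_k,\qquad
\chi(\cR_T(\eta))>0\iff S_k=T\hbox{ for some }k.
\end{equation}

The next lemma is a version of \cite{chen-jiang}, Lemma 3.7, which is also used in \cite{pareschi}.

\begin{lemma}\label{compare}
Let $S\subset T$ be a subtorus with $c(S)=c(T)$, and let $\alpha\in T$ be torsion. Then $\cR_S(\eta+\alpha)$ has a decomposition of type \emph{(\ref{CJ})} whose summands are indexed by the $k$ such that $W_k\subset\eta+\alpha+S$. The $k$-th summand has rank $r_k$ and coset $W_k$.
\end{lemma}
\begin{proof}
Let $\pi:B_T\to B_S$ be the quotient. Its fibers have dimension $e=m(T)-m(S)$. By the Leray spectral sequence and Theorem \ref{known}(a),
\[
\cR_S(\eta+\alpha)=R^e\pi_*(\cR_T(\eta)\otimes P_\alpha)=\bigoplus_kR^e\pi_*(\pi_k^*\F_k\otimes P_{\alpha-\alpha_k}).
\]
If $W_k\subset\eta+\alpha+S$, then $\pi_k=\sigma_k\circ\pi$ for a quotient $\sigma_k:B_S\to B_{S_k}$, and $\alpha-\alpha_k\in S$. So the $k$-th term is $\sigma_k^*\F_k\otimes P_{\alpha_k-\alpha}^{-1}$, which has rank $r_k$ and coset $W_k$.

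Otherwise $\{\beta\in S_k\mid\alpha-\alpha_k-\beta\notin S\}$ is a non-empty Zariski open subset of $S_k$. By continuous global generation, $\pi_k^*\F_k\otimes P_{\alpha-\alpha_k}$ is a quotient of a sum of line bundles $P_\gamma$ with $\gamma\in T\smallsetminus S$. The right exact functor $R^e\pi_*$ kills these line bundles, so the $k$-th term is zero.
\end{proof}

In the projective case the following lemma is due to Chen and Hacon \cite{chen-hacon}.

\begin{lemma}\label{kodaira}
Assume that $X$ has maximal Albanese dimension. Let $S$ be the sum of the subtori underlying the components of $V^0(K_X)$. Then $\kappa(X)=n-q(X)+\dim S$.
\end{lemma}
\begin{proof}
Take $T=\Pic X$ and $\eta=0$ in (\ref{CJ}), so that the left hand side is $alb_*K_X$. By (\ref{chi}), $S=\sum S_k$. Hence $c(S)=c(T)$, and we must show that $\kappa(X)=m(S)$.

By adjunction there are non-zero maps $f_{S_k}^*\F_k\to K_X\otimes P_{\alpha_k}$. Let $\Theta_k$ be an ample line bundle on $B_{S_k}$. Since $\F_k$ is ample, $\mathrm{Sym}^l\F_k\otimes\Theta_k^{-1}$ is globally generated for large $l$. So $K_X^l\otimes f_{S_k}^*\Theta_k^{-1}$ has a non-zero section for $l$ large and divisible. The map $B_S\to\prod B_{S_k}$ is finite. Multiplying the sections, we see that a power of $K_X$ contains the pullback of an ample line bundle on $B_S$. Thus $\kappa(X)\ge m(S)$.

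Let $A\subset\Alb X$ be the fiber over a general point of $f_S(X)$. The map $F_S\to A$ is surjective and generically finite. The direct image of $K_{F_S}$ is a summand of $(alb_*K_X)|_A$, which is a sum of torsion line bundles. Let $A_1\to A$ be an isogeny trivializing them, and let $F_1$ be a connected component of $F_S\times_AA_1$. The direct image of $K_{F_1}$ on $A_1$ is a trivial bundle. By Theorem \ref{known}(a) its rank equals $h^{\dim F_1}(K_{F_1})=1$. So $F_1$ is bimeromorphic to $A_1$, and $\kappa(F_S)=0$. Easy addition (\cite{ueno}, Thm.~5.11) gives $\kappa(X)\le m(S)$.
\end{proof}

\section{Background material: perverse sheaves on complex tori}

Let $B$ be a complex torus of dimension $b$ and let $\Lambda=\pi_1(B)$. We write $L_\psi$ for the rank one local system attached to a character $\psi$. Complexes on $B$ are bounded and analytically constructible. We use the middle perversity t-structure, over a field or over $\ZZ$ (\cite{bbd}; \cite{ks}, \S10.3). Thus $\K\in{}^pD^{\le0}$ means that $\dim\mathrm{Supp}\,\mathcal H^j\K\le-j$ for all $j$.

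\begin{proposition}\label{codim}
Let $\K$ be a perverse sheaf on $B$ over any field $k$. Let $\psi:\Lambda\to E^\times$ be a character whose values generate the field extension $E/k$. If $H^j(B,\K\otimes_kL_\psi)\ne0$, then $\mathrm{trdeg}_kE\le2b-2|j|$.
\end{proposition}

For abelian varieties and $\mathrm{char}\,k=0$ this is in \cite{schnell} and in \cite{bss}, Thm.~1.3. For arbitrary $k$, \cite{bss} has $|j|$ in place of $2|j|$. We need the factor $2$ over $\mathbb F_p$, so we include a proof. It combines valuations, as in Bieri--Groves \cite{bieri-groves}, with the Morse theory of a holomorphic one-form, as in Simpson \cite{simpson-lefschetz} and Delzant \cite{delzant}.

The microsupport $SS(\K)\subset T^*B=B\times H^0(\Omega^1_B)$ is a closed, $\mathbb C^*$-conic, Lagrangian analytic subset (\cite{ks}, \S8.5). For $\omega\in H^0(\Omega^1_B)$ put
\[
Z(\omega)=\{x\in B\mid(x,\omega)\in SS(\K)\}.
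\]
We identify $H^0(\Omega^1_B)$ with $\Hom(\Lambda,\RR)$ by taking the periods of $\mathrm{Re}\,\omega$.

\begin{lemma}\label{morse}
Let $v:E^\times\to\ZZ$ be a surjective valuation, trivial on $k$. Assume that $v\circ\psi\neq0$, and let $\omega$ be the corresponding one-form. Then $H^j(B,\K\otimes L_\psi)=0$ for $|j|>\dim Z(\omega)$.
\end{lemma}
\begin{proof}
Let $\OO_v$, $t$ and $k_v$ be the valuation ring, a uniformizer and the residue field. Write $\psi=\psi_0\cdot t^{v\circ\psi}$, where $\psi_0$ takes values in $\OO_v^\times$. Let $\theta:B\to\RR/\ZZ$ be a primitive of $\mathrm{Re}\,\omega$. Then $\G=R\theta_*(\K\otimes L_{\psi_0})$ is an $\RR$-constructible complex of $\OO_v$-modules on the circle. After adding a constant to $\theta$, it is locally constant near $0$.

Cut the circle at $0$ to get $I=[0,1]$. Let $r_0,r_1:R\Gamma(I,\G)\to\G_0$ be the restrictions to the endpoints, and put $Q=\mathrm{Cone}(r_0-tr_1)[-1]$. By Mayer--Vietoris,
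\[
R\Gamma(B,\K\otimes L_\psi)\cong Q\otimes_{\OO_v}E.
\]
(With the opposite convention for monodromy one replaces $\theta$ by $-\theta$. This is harmless, since $Z(-\omega)=Z(\omega)$.) The module $H^j(Q)$ is finitely generated, and $H^j(Q)/t$ injects into $H^j(Q\otimes^Lk_v)$. By Nakayama's lemma it is enough to prove the vanishing for
\[
Q\otimes^Lk_v=R\Gamma(I,\{0\};R\theta_*\overline\K),\qquad\overline\K=\K\otimes_k(L_{\psi_0}/t).
\]
Note that $\overline\K$ is a perverse sheaf over $k_v$ with the same microsupport as $\K$.

Subdivide $I$ so as to separate the finitely many points $s$ at which $R\theta_*\overline\K$ is not locally constant. By proper base change, $Q\otimes^Lk_v$ is an iterated extension of the complexes $R\Gamma(\theta^{-1}(s),\Phi_s)$, where
\[
\Phi_s=(R\Gamma_{\{\theta\ge s\}}\overline\K)|_{\theta^{-1}(s)}.
\]
By the definition of the microsupport, $\Phi_s$ is supported on $Z(\omega)$. Near a point $x\in Z(\omega)\cap\theta^{-1}(s)$ write $\omega=d\ell$ with $\ell(x)=0$, so that $\theta-s=\mathrm{Re}\,\ell$. Since $SS(\K)$ is conic and isotropic, $\omega$ vanishes on the smooth part of $Z(\omega)$. Hence $Z(\omega)\subset\ell^{-1}(0)$ near $x$. Therefore, near $x$, $\Phi_s$ is the extension by zero of $(R\Gamma_{\{\mathrm{Re}\,\ell\ge0\}}\overline\K)|_{\ell^{-1}(0)}$. This is the complex of vanishing cycles of $\ell$, in the normalization which preserves perversity (\cite{ks}, \S8.6, Exercise VIII.13 and Cor.~10.3.13).

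So $\Phi_s$, extended by zero, is a perverse sheaf on $B$ supported on $Z(\omega)$. Its cohomology therefore vanishes in the degrees $j$ with $|j|>\dim Z(\omega)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{codim}]
Let $r=\mathrm{trdeg}_kE$. The cohomology of a perverse sheaf lies in degrees $[-b,b]$, so we can assume $r>0$. The projection $SS(\K)\to H^0(\Omega^1_B)$ is proper, and $\dim SS(\K)=b$. Hence
\[
\Delta=\{\omega\mid\dim Z(\omega)\ge|j|\}
\]
is a closed analytic cone of complex dimension at most $b-|j|$. By Chow's theorem it is algebraic.

Choose $\gamma_1,\dots,\gamma_r\in\Lambda$ such that the elements $z_l=\psi(\gamma_l)$ form a transcendence basis of $E/k$. For $0\neq w\in\ZZ^r$, the monomial valuation of $k(z_1,\dots,z_r)$ with $v(z_l)=w_l$ extends to a discrete valuation of the finite extension $E$. By Lemma \ref{morse}, applied after rescaling, $v\circ\psi$ lies in $\Delta$. So the image of $\Delta$ under the evaluation map $\Hom(\Lambda,\RR)\to\RR^r$ at the $\gamma_l$ contains every rational ray. This image is semialgebraic and dense, so it has dimension $r$. Hence $r\le\dim_\RR\Delta\le2b-2|j|$.
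\end{proof}

\section{The standard part}

\begin{proof}[Proof of Theorem \ref{A}]
Uniqueness follows from (\ref{formula}) by induction on $\dim W$.

For existence, let $W=\eta+T\in\cC(X)$ with $\eta$ torsion, and choose a decomposition (\ref{CJ}). Each $S_k$ is saturated, by Lemma \ref{saturated}. By Lemma \ref{compare}, $\cR_{S_k}(\eta+\alpha_k)\ne0$, so $\eta+\alpha_k\in G_{S_k}$. Thus $W_k\in\cC(X)$ and $W_k\preceq W$. We define
\[
\rho(W)=\sum_{k:\,W_k=W}r_k\ \ge0.
\]
We check by induction on $\dim W$ that this does not depend on the choices and satisfies (\ref{formula}). If $W'\prec W$, Lemma \ref{compare} and the inductive hypothesis give $\rho(W')=\sum_{W_k=W'}r_k$. Taking ranks in (\ref{CJ}) we get
\[
d(W)=\sum_kr_k=\rho(W)+\sum_{W'\prec W}\rho(W'),
\]
with finitely many non-zero terms. This proves both assertions. By (\ref{generic}) and (\ref{chi}),
\begin{equation}\label{criterion}
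\rho(W)>0\iff W\subset V^{n-m(T)}(K_X).
\end{equation}

(a) Let $(\eta+T,i)$ be a standard pair, with $\eta$ torsion. By (\ref{generic}), $\chi(\cR_T(\eta))>0$, so $\eta\in G_T$. By (\ref{plus}) and (\ref{generic}), $\eta+T^+\subset V^i(K_X)$, so $T=T^+$. Hence $\eta+T\in\cC(X)$, and $\rho(\eta+T)>0$ by (\ref{criterion}).

Conversely, let $W=\eta+T\in\cC(X)$ with $\rho(W)>0$, and put $i=n-m(T)$. By (\ref{criterion}), $W$ lies in a component $\eta+T_1$ of $V^i(K_X)$. The Green--Lazarsfeld inequality gives $m(T_1)\le m(T)$. Since $T\subset T_1$, this forces $F_{T_1}=F_T$. So $T_1\subset T^+=T$, and $(W,i)$ is standard. In particular $\rho$ has finite support.

(b) The first assertion is (\ref{criterion}). The group $\widehat\ZZ^\times$ acts on the torsion points of $\Pic X$, and it preserves the torsion subgroup of every closed subgroup. So it acts on $\cC(X)$ by $u(\eta+T)=u\eta+T$, preserving $d$, $c$ and inclusions. By uniqueness, $\rho$ is invariant. The orbit of $W\in\Gamma_g$ is the set of generators of $\langle W\rangle$. Hence $N_g$ is complete.

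(c) We saw that the cosets $W_k$ of $\cR_{T_g}(0)$ are exactly the $W\preceq T_g$ with $\rho(W)>0$. So the assertion follows from (\ref{base}) and (\ref{chi}).
\end{proof}

\begin{remark}
Let $A$ be the largest subtorus of $\Alb\tY$ stabilizing the Albanese image of $\tY$. If $A=0$, then by (\ref{equality}) every $W\in\Gamma_g$ is minimal, so $N_g=\emptyset$. If $A$ is simple, there is exactly one subtorus $S\subsetneq T_g$ with $c(S)=c(T_g)$. Then (\ref{formula}) gives
\[
\rho(W)=\begin{cases}d(T_g)-d(S)\,[G_S\cap T_g:S]&\hbox{if }W\cap G_S\ne\emptyset,\\ d(T_g)&\hbox{otherwise.}\end{cases}
\]
So $N_g$ is either empty or the image of $G_S$ in $\Gamma_g$. In these two cases, which include Beauville's, $N_g$ is indeed empty or a subgroup, as stated in \cite{pareschi}.
\end{remark}

\section{Proof of Theorem \ref{B}}

We use quotients of products of curves, in the tradition of \cite{el} and \cite{cdj}. Let $A_1,\dots,A_m$ be finite abelian groups, and consider subgroups
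\[
U\subset M\subset A=A_1\oplus\dots\oplus A_m\qquad\hbox{with }U\cap A_j=0\hbox{ for all }j.
\]
Let $M^\circ$ be the set of elements of $M$ all of whose coordinates are non-zero.

\begin{lemma}\label{construction}
There are a projective manifold $X$ and an irregular fibration $g:X\to Y$, with $\dim Y=m$, such that $\Gamma_g\cong M/U$ and $\Gamma_g\smallsetminus N_g$ is the image of $M^\circ$. The Albanese maps of $X$ and $\tY$ are surjective and generically finite.
\end{lemma}
\begin{proof}
Choose connected Galois covers $C_j\to E_j$ of elliptic curves whose group is the dual group $A_j^\vee$ and is generated by the inertia groups. For instance, for each element $s$ of a generating set take two branch points with monodromies $s$ and $s^{-1}$. Then $\Pic E_j\to\Pic C_j$ is injective. The direct image of $\OO_{C_j}$ is a sum of line bundles indexed by $a\in A_j$. The one with $a=0$ is trivial and the others have negative degree.

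Put $Z=\prod C_j$ and $\Gamma=M/U$. Let $H\subset A^\vee$ be the annihilator of $U$. Since $\Gamma\subset A/U=H^\vee$, we have a surjection $H\to\Gamma^\vee$. Embed $\Gamma^\vee$ in a positive-dimensional abelian variety $F$, so that $H$ acts on $F$ by translations. Let $X$ be a projective resolution of $X_0=(Z\times F)/H$, which is an isomorphism over the smooth locus. We have maps
\[
g:X\to Y=Z/H,\qquad p_1:X\to\prod E_j,\qquad p_2:X\to F/\Gamma^\vee,
\]
and the general fiber of $g$ is $F$. The varieties $X_0$ and $Y$ have rational singularities. Since $U\cap A_j=0$, the $H$-invariant part of $H^1(\OO_{C_j})$ is $H^1(\OO_{E_j})$. Hence $q(\tY)=m$ and $q(X)=\dim X$. This gives the assertion on the Albanese maps. It also shows that $T_g=p_1^*\Pic(\prod E_j)$ and $\Pic X=T_g+p_2^*\Pic(F/\Gamma^\vee)$.

The kernel of $\Pic(F/\Gamma^\vee)\to\Pic F$ is $\Gamma$, so $\Pic(g)=T_g+p_2^*\Gamma$. Suppose that $p_2^*x=p_1^*\alpha$ with $x\in\Gamma$. The corresponding $H$-linearized line bundles on $Z\times F$ are then isomorphic. So $P_\alpha$ is trivial on $Z$, whence $\alpha=0$. Then $x$ is the trivial character of $H$. Therefore $\Gamma_g\cong\Gamma$.

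Finally let $\alpha=(\alpha_j)$ be general. By Serre duality, $H^{\dim F}(K_X\otimes p_1^*P_\alpha\otimes p_2^*P_x)$ is dual to the eigenspace for $H$, with character $\pm x$, of
\[
H^m(Z\times F,P_\alpha^{-1})=\bigotimes_jH^1(C_j,P_{\alpha_j}^{-1}).
\]
A character $a\in A$ of $A^\vee$ occurs on the right if and only if all its coordinates are non-zero. Since $M^\circ=-M^\circ$, the eigenspace is non-zero exactly when $x$ lies in the image of $M^\circ$.
\end{proof}

\begin{example}\label{counter}
Take $m=2$, $A_1=A_2=\ZZ/2$ and $M=A$. Then $M^\circ=\{(1,1)\}$.

\noindent(i) For $U=0$ the base is the abelian surface $E_1\times E_2$, and $N_g$ consists of three of the four elements of $\Gamma_g$. So it is neither zero nor a subgroup.

\noindent(ii) For $U=\langle(1,1)\rangle$ and $F$ an elliptic curve, $X$ is the threefold $(C_1\times C_2\times F)/(\ZZ/2)$. Here $\Gamma_g=\ZZ/2$, and $N_g$ consists of the non-zero element. So $\chi(K_{\tY})>0$, but $\Pic(g)\not\subset V^1(K_X)$.

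These examples contradict Theorem A and Corollary B of \cite{pareschi}. They do not affect Theorem C of that paper, which has a separate proof.
\end{example}

\begin{proof}[Proof of Theorem \ref{B}]
Let $e\ge2$ be a multiple of the exponent of $\Gamma$. Put $M=\Gamma\oplus\ZZ/e$ and $U=0\oplus\ZZ/e$. We embed $M$ in a direct sum by assigning to $(x,u)$ the following coordinates:
\begin{itemize}
\item[-] the element $(x,u)\in M$, taken twice;
\item[-] the class of $u$ in $\ZZ/p$, for each prime $p$ dividing $e$;
\item[-] the element $x-u\nu\in\Gamma$, for each $\nu\in N$.
\end{itemize}
Because of the repeated coordinate, $U$ meets each summand trivially. We have $(x,u)\in M^\circ$ if and only if $u$ is a unit and $x\notin uN$. Since $N$ is complete, $uN=N$ for every unit $u$. So the image of $M^\circ$ in $\Gamma$ is $\Gamma\smallsetminus N$, and Lemma \ref{construction} applies.
\end{proof}

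\section{The class of the fiber}

In this section we prove Theorem \ref{F}. The perverse Leray filtration of $f:X\to B$ is
\[
\mathfrak P_lH^j(X,\ZZ)=\mathrm{Im}\bigl(H^j(B,{}^p\tau_{\le l}Rf_*\ZZ_X)\to H^j(X,\ZZ)\bigr).
\]

\begin{lemma}\label{fiber}
If $m=\dim f(X)$, then $\mathfrak P_mH^{2m}(X,\ZZ)$ is infinite cyclic, generated by $[F]$.
\end{lemma}
\begin{proof}
The complex $\K={}^p\tau_{\le m}Rf_*\ZZ_X$ is supported on $f(X)$. Let $U\subset f(X)$ be a smooth dense Zariski open subset over which $f$ is a submersion, and put $D=f(X)\smallsetminus U$. On $U$ the sheaves $R^jf_*\ZZ_X$ are local systems, so $\K|_U=(f_*\ZZ_X)|_U$. Thus $H^{2m}_c(U,\K)=H^{2m}_c(U_1,\ZZ)$, where $U_1\to U$ is the connected covering given by the Stein factorization. This group is generated by the class of a point, whose image in $H^{2m}(X,\ZZ)$ is $[F]$.

The support of $\mathcal H^j\K|_D$ has dimension at most $\min(m-j,m-1)$. So $H^a(D,\mathcal H^j\K)\ne0$ implies $a\le(m-j)+(m-1)$, that is, $a+j<2m$. Hence $H^{2m}(D,\K)=0$, and $H^{2m}_c(U,\K)\to H^{2m}(B,\K)$ is surjective. Finally $[F]$ has infinite order because $X$ is K\"ahler.
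\end{proof}

We identify $\pi_1(B)=\pi_1(B')=\Lambda\cong\ZZ^{2b}$ as in the statement of Theorem \ref{F}. Consider the regular ring $R=\ZZ[\Lambda]$, and the tautological rank one local system $\mathcal L$ of $R$-modules on $B$ or on $B'$. For a constructible complex $\K$ of abelian groups on $B$ we put
\[
\MM(\K)=R\Gamma(B,\K\otimes_\ZZ\mathcal L),
\]
and similarly on $B'$. This is the Fourier--Mellin transform of \cite{bss}, with integer coefficients. Using a finite triangulation one sees that $\MM(\K)$ is a perfect complex of $R$-modules, and that its formation commutes with derived extension of scalars. The point of the next lemma is that the complex structures of $B$ and $B'$ are unrelated.

\begin{lemma}\label{orthogonal}
If $\K\in{}^pD^{\le l}(B,\ZZ)$ and $\K'\in{}^pD^{\ge l+1}(B',\ZZ)$, then
\[
\Hom_{D(R)}(\MM(\K),\MM(\K'))=0.
\]
\end{lemma}
\begin{proof}
We can assume $l=0$. Let $\fp\subset R$ be a prime ideal, $E$ its residue field, and $k$ the prime field of $E$. Put $s=2b-\mathrm{trdeg}_kE$. Then $\mathrm{ht}\,\fp=s+\epsilon$, where $\epsilon=0$ if $k=\mathbb Q$ and $\epsilon=1$ if $k=\mathbb F_p$. The functor $\otimes\,\mathbb Q$ is t-exact, and $\otimes^L\mathbb F_p$ is the cone of multiplication by $p$. Hence
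\[
\K\otimes^Lk\in{}^pD^{\le0}(B,k),\qquad\K'\otimes^Lk\in{}^pD^{\ge1-\epsilon}(B',k).
\]
We apply Proposition \ref{codim} to the perverse cohomology sheaves of these complexes and to the character $\Lambda\to E^\times$. It shows that $\MM(\K)\otimes^L_RE$ lies in degrees $\le s/2$, and that $\MM(\K')\otimes^L_RE$ lies in degrees $\ge1-\epsilon-s/2$. So the perfect complex $C=R\Hom_R(\MM(\K),\MM(\K'))$ satisfies $C\otimes^L_RE\in D^{\ge1-\mathrm{ht}\,\fp}$. Since $R_\fp$ is regular, the Koszul complex gives
\begin{equation}\label{depth}
R\Hom_{R_\fp}(E,C_\fp)\cong(C\otimes^L_RE)[-\mathrm{ht}\,\fp]\in D^{\ge1}.
\end{equation}

If $C\ne0$, let $j$ be minimal with $H^j(C)\ne0$, and take for $\fp$ an associated prime of $H^j(C)$. The left hand side of (\ref{depth}) has cohomology $\Hom(E,H^j(C)_\fp)\ne0$ in degree $j$. Thus $j\ge1$, and $H^0(C)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{F}]
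The map $f^*:H^j(B,\RR)\to H^j(X,\RR)$ is zero for $j>2\dim f(X)$. It is non-zero for $j=2\dim f(X)$, as one sees by pulling back a power of a K\"ahler class. Hence $\dim f(X)=\dim f'(X')$.

By the projection formula, $\MM(Rf_*\ZZ_X)=R\Gamma(X,f^*\mathcal L)$. By hypothesis $h^*f^*\mathcal L\cong f'^*\mathcal L$. So $h$ induces the isomorphism in the middle of
\[
\MM({}^p\tau_{\le l}Rf_*\ZZ_X)\to\MM(Rf_*\ZZ_X)\xrightarrow{\ \sim\ }\MM(Rf'_*\ZZ_{X'})\to\MM({}^p\tau_{\ge l+1}Rf'_*\ZZ_{X'}).
\]
The composition is zero, by Lemma \ref{orthogonal}. Apply $\otimes^L_R\ZZ$ along the augmentation $R\to\ZZ$, and take cohomology. We find that $h^*\mathfrak P_lH^j(X,\ZZ)$ lies in the kernel of
\[
H^j(X',\ZZ)\to H^j(B',{}^p\tau_{\ge l+1}Rf'_*\ZZ_{X'}),
\]
which is $\mathfrak P_lH^j(X',\ZZ)$. The same holds for a homotopy inverse of $h$. So $h^*$ identifies the two filtrations, and we conclude by Lemma \ref{fiber}.
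\end{proof}

\section{Homotopy invariance}

Let $h:X'\to X$ be a homotopy equivalence of compact K\"ahler manifolds. Both have dimension $n$. We identify $\Pic X$ and $\Pic X'$ as real Lie groups via $h^*$. In this section a prime marks the objects attached to $X'$. We call a real subtorus \emph{common} if it is complex for both structures, and we use the same word for its cosets.

\begin{step}\label{step1}
If $(W,i)$ is a standard pair of $X$ or of $X'$, then $W$ is common.
\end{step}
\begin{proof}
By symmetry we can assume that it is a pair of $X$. Choose $\alpha\in W$ which lies on no other component of $V^i(K_X)$, and at which all the functions $\beta\mapsto h^q(\Omega_X^p\otimes P_\beta)$ attain their minimum on $W$. Put
\[
\Sigma=\{\beta\in\Pic X\mid\dim H^{n+i}(X,L_\beta)\ge\dim H^{n+i}(X,L_\alpha)\}.
\]
We have the Hodge decomposition $H^{n+i}(X,L_\beta)=\bigoplus_{p+q=n+i}H^q(\Omega^p_X\otimes P_\beta)$. It shows that $\Sigma$ is analytic and contains $W$. For $\beta$ near $\alpha$ no summand is larger than at $\alpha$. If moreover $\beta\in\Sigma$, then all summands keep their dimension, so $\beta\in V^i(K_X)$. Hence $\Sigma=W$ near $\alpha$.

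The definition of $\Sigma$ is homotopy invariant, so $\Sigma$ is analytic in $\Pic X'$ as well. Therefore the tangent space of $W$ is complex for both structures.
\end{proof}

\begin{step}\label{step2}
If $T$ is common, then $m(T)=m'(T)$, $h^*[F_T]=\pm[F'_T]$ and $G_T=G'_T$.
\end{step}
\begin{proof}
The fundamental groups of $B_T$ and $B'_T$ are both the Pontryagin dual of $T$, compatibly with $h$. So the first two assertions follow from Theorem \ref{F}.

Let $\eta\in\Pic X$ have finite order $e$, and let $p:X_\eta\to X$ be the associated connected cyclic cover of degree $e$. Let $s$ be the number of connected components of $p^{-1}(F_T)$. Then $\eta\in G_T$ if and only if $s=e$. Moreover $p^*[F_T]=s[F_\eta]$, where $F_\eta$ is a connected component of a general fiber of $f_T\circ p$. Now $h$ lifts to a homotopy equivalence $X'_\eta\to X_\eta$. By Theorem \ref{F} the lift takes $[F_\eta]$ to $\pm[F'_\eta]$. These classes have infinite order, so $s=s'$. Hence the closed subgroups $G_T$ and $G'_T$ have the same torsion points, and they are equal.
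\end{proof}

By Step \ref{step2}, a common subtorus is saturated for $X$ if and only if it is saturated for $X'$. Moreover $\cC(X)$ and $\cC(X')$ have the same common elements, with the same order relation. We call this ordered set $\cC$.

\begin{step}\label{step3}
For $W\in\cC$ we have $\rho(W)>0$ if and only if $\rho'(W)>0$.
\end{step}
\begin{proof}
We first rescale $d$. For a subtorus $T$ with $m(T)=m$, let $\varepsilon(T)$ be the largest integer dividing the non-zero class $[f_T(X)]\in H_{2m}(B_T,\ZZ)$. For $\gamma\in H^{2m}(B_T,\ZZ)$, the Stein factorization gives
\[
f_T^*\gamma=d(T)\,\langle\gamma,[f_T(X)]\rangle\,[F_T].
\]
So $\varepsilon(T)d(T)$ is the index of $f_T^*H^{2m}(B_T,\ZZ)$ in $\ZZ[F_T]$. Put $\varepsilon(\eta+T)=\varepsilon(T)$. Step \ref{step2} shows that $\varepsilon d=\varepsilon'd'$ on $\cC$.

Let $S\subset T$ with $c(S)=c(T)$. As a real torus, $B_T$ is the product of $B_S$ and of the kernel of $B_T\to B_S$. By (\ref{equality}), $f_T(X)$ is the product of $f_S(X)$ and of this kernel. Hence $\varepsilon(S)=\varepsilon(T)$, by the K\"unneth formula. So for $W\in\cC$ we can rewrite (\ref{formula}) as
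\[
\varepsilon(W)d(W)=\sum_{W_1\preceq W}\varepsilon(W_1)\rho(W_1).
\]
By Theorem \ref{A}(a) and Step \ref{step1}, only elements $W_1\in\cC$ contribute to the sum. The same holds for $X'$. By induction on $\dim W$ we get $\varepsilon\rho=\varepsilon'\rho'$ on $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{A}(a) and Step \ref{step1}, the standard pairs of $X$ are the pairs $(\eta+T,\,n-m(T))$ with $\eta+T\in\cC$ and $\rho(\eta+T)>0$. The same holds for $X'$. By Steps \ref{step2} and \ref{step3} the two lists coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Let $g:X\to Y$ be an irregular fibration. By Theorem \ref{A}(c) and Lemma \ref{kodaira}, $\tY$ is of general type if and only if $T_g$ is the sum of the subtori underlying the $W\preceq T_g$ with $\rho(W)>0$. Since $\rho$ has finite support, there are finitely many such fibrations.

For such a fibration, $T_g$ is a sum of common subtori, so it is common. By Step \ref{step2}, $T_g=T_{g'}$ for a unique irregular fibration $g':X'\to Y'$. The same Step shows that $\dim Y=\dim Y'$, that $\Pic(g)=\Pic(g')$, and that the classes of the fibers agree up to sign. By Step \ref{step3}, $N_g=N_{g'}$ and the above criterion holds for $g'$. Exchanging $X$ and $X'$, we see that $g\mapsto g'$ is a bijection.

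Finally $\chi(K_{\tY})>0$ is equivalent to $\rho(T_g)>0$. This condition implies that $\tY$ is of general type, and it is preserved by Step \ref{step3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
The torus $T=\Pic X$ is common, so $X'$ has maximal Albanese dimension by Step \ref{step2}. Apply Theorem \ref{A}(c) to the identity maps of $X$ and $X'$. By Steps \ref{step1} and \ref{step3} we get $V^0(K_X)=V^0(K_{X'})$. This locus determines the Kodaira dimension, by Lemma \ref{kodaira}. By generic vanishing, it is the whole of $\Pic X$ if and only if $\chi(K_X)\neq0$.
\end{proof}

\begin{remark}\label{limits}
(a) Let $X$ be a bielliptic surface whose canonical bundle has order $3$. Then $V^1(K_X)=\{\OO_X,K_X^{-1}\}$, and both components have $i=n-m(T)-1$. This locus is not complete. Passing to the conjugate complex structure replaces it with its opposite, so it is not preserved by the identity map $\overline X\to X$.

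(b) An abelian threefold and its double cover branched along a smooth ample divisor have the same fundamental group. The standard part of $V^0$ is empty for the former, and it is the whole Picard torus for the latter.
\end{remark}

\end{document}
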